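\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The numerical rank of products of eigenfunctions]{The numerical rank of pointwise products of\\ Laplacian eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian eigenfunctions $e_1,e_2,\dots$ of a compact $d$-dimensional manifold, or of a bounded domain with Dirichlet conditions. Let $r(n,\e)$ be the least dimension of a space that contains every product $e_ie_j$, $i,j\le n$, up to an error $\e$. We prove that
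$$r(n,\e)\lesssim n\log^d(2n/\e).$$
This needs no regularity of the boundary and holds for elliptic operators with bounded measurable coefficients. Together with the trivial bound $n^2$, it is optimal for Dirichlet Laplacians in the whole range of $n$ and $\e$. For a smooth metric and a Lipschitz (or empty) boundary we show that $r(n,\e)\lesssim n\log^d(2/\e)$, and that
$$r(n,\e)=(2^d+o(1))\,n$$
if $\e\to0$ no faster than a power of $n$. Neither this range of $\e$ nor the power of the logarithm can be improved, even on closed manifolds. All of the results are proved for products of any length.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected, smooth Riemannian manifold of dimension $d\ge2$, and let $\Omega\subseteq M$ be a nonempty open set. This covers closed manifolds, compact manifolds with boundary and bounded domains in $\R^d$. On $\Omega$ we take the Dirichlet Laplacian or, more generally,
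\begin{equation}\label{H}
H=-\rho^{-1}\operatorname{div}(a\nabla\,\cdot\,)+V,\qquad \kappa^{-1}\le a,\rho\le\kappa,\qquad 0\le V\in L^\infty,
\end{equation}
where the symmetric tensor $a$ and the function $\rho$ are measurable. This is the self-adjoint operator on $L^2=L^2(\Omega,\rho\,dV_g)$ given by the form
$$\cE(u,v)=\int\bigl(a\nabla u\cdot\nabla v+\rho Vuv\bigr)\,dV_g,\qquad u,v\in H^1_0(\Omega).$$
Let $\{e_j\}$ be a real orthonormal basis with $He_j=\la_j^2e_j$ and $0\le\la_1\le\la_2\le\cdots$. We call $\la_j$ the frequency of $e_j$.

How many functions are needed to represent all products of the first $n$ eigenfunctions? Fix $\ell\ge2$ and write $e_J=e_{j_1}\cdots e_{j_\ell}$. For $p=2,\infty$ we define the numerical rank
$$r_p(n,\e)=\min\bigl\{\dim B:\ \dist_{L^p}(e_J,B)\le\e\ \text{ for all } J\in\{1,\dots,n\}^\ell\bigr\}.$$
Clearly $r_p\le n^\ell$ and $r_2(n,C\e)\le r_\infty(n,\e)$. For $\ell=2$ this number governs the cost of density fitting in electronic structure computations, where it is observed to grow linearly in $n$ (see Lu \& Ying \cite{LY}).\\

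Lu \& Steinerberger \cite{LS} proved, for $\ell=2$ and smooth coefficients, that $r_2\lesssim(\e^{-1}\max_{j\le n}\|e_j\|_\infty)^dn$. They asked whether linear growth holds, and for examples and counterexamples. The main theorem of Lu, Sogge \& Steinerberger \cite{LSS} gives
\begin{equation}\label{LSS}
r_\infty(n,\e)\lesssim_\delta n^{1+\delta}\e^{-\delta}\qquad\text{for every }\delta>0
\end{equation}
on closed manifolds. Wyman \cite{Wy} for $\ell=2$, and Wyman, Xi \& Zhang \cite{WXZ} for all $\ell$, showed that the coefficients of $e_J$ decay rapidly beyond the frequency $(\ell+\delta)\la_n$ (see also \cite{BGT}). This improves \eqref{LSS} to $r_\infty\lesssim_\delta n+\e^{-\delta}$. For real-analytic metrics, the exponential decay proved by Charron \& Pagano \cite{CP} gives $r_2\lesssim n+\log^d(2/\e)$. Greilhuber \& Speciel \cite{GS} recently showed that uniform exponential decay of the coefficients forces the metric to be analytic.

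All of these results take $B$ to be spanned by the first few eigenfunctions. That choice is also inadequate in the presence of a boundary. The extension of \eqref{LSS} to Dirichlet eigenfunctions stated in \cite[Theorem 5]{LSS} fails for it, as we explain in \S\ref{remarks}.

In this paper we use spaces built from local eigenfunctions. They give a polylogarithmic dependence on $\e$ without any regularity. We also prove lower bounds, valid for every choice of $B$, which match the upper bounds.

\section{Main Results}

Throughout, $0<\e\le1$. The first result has no hypothesis beyond \eqref{H}.

\begin{theorem}\label{thm1}
Let $\La=\max(2,\la_n)$. There is a constant $C$, depending only on $(M,g)$, $\kappa$ and $\ell$, such that
\begin{equation}\label{main}
r_\infty(n,\e)\le C\La^d\log^{d(\ell-1)}(\La/\e).
\end{equation}
In particular, for fixed $\Omega$ and $H$ we have $r_\infty(n,\e)\lesssim n\log^{d(\ell-1)}(2n/\e)$.
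\end{theorem}

Theorem \ref{thmdomain} in the final section shows that this is sharp for the Dirichlet Laplacian, for all large $n$ and all $\e$, up to the trivial bound $n^\ell$. It also shows that linear growth fails for some bounded open sets.

With some regularity the growth is linear, and we can identify the constant. We assume that for some $\alpha>0$
\begin{equation}\label{mink}
\vol\{x\in M:\dist(x,\partial\Omega)<t\}\lesssim t^\alpha,\qquad 0<t<1.
\end{equation}
This holds if $\Omega=M$, if $\partial\Omega$ is Lipschitz, and for many fractal boundaries.

\begin{theorem}\label{thm2}
Let $H=-\Delta_g+V$ with $0\le V\in C^\infty(M)$, and assume \eqref{mink}. If $\e_n\to0$ and $\log(1/\e_n)=O(\log n)$, then
$$\lim_{n\to\infty}\frac{r_p(n,\e_n)}{n}=\ell^d,\qquad p=2,\infty.$$
\end{theorem}

For the Laplacian on a closed manifold, the upper bound in Theorem \ref{thm2} follows from \cite{Wy,WXZ}. The lower bound and the case of a boundary are new. Using Theorem \ref{thm2} for $\e\ge1/n$ and Theorem \ref{thm1} for $\e<1/n$, we obtain the following replacement for \eqref{LSS}.

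\begin{corollary}\label{cor}
Under the assumptions on $H$ and $\Omega$ in Theorem \ref{thm2},
$$r_\infty(n,\e)\lesssim n\log^{d(\ell-1)}(2/\e)\qquad\text{for all $n$ and $\e$.}$$
\end{corollary}

On the flat torus and the round sphere the products span exactly $O(n)$ dimensions, so one might hope for a much better dependence on $\e$. For general smooth metrics this hope is false.

\begin{theorem}\label{thm3}
Let $\Omega=M$ be any closed connected manifold of dimension $d\ge2$, and let $0<\e_n\le1$.

{\rm(a)} If $\log(1/\e_n)/\log n\to\infty$, then there is a smooth metric on $M$ whose Laplacian has $\limsup_n r_2(n,\e_n)/n=\infty$.

{\rm(b)} If $\log(1/\e_n)/(\log n\log\log n)\to\infty$ and $\theta_n\to0$, then there is a smooth metric on $M$ whose Laplacian has
$$r_2(n,\e_n)\ge\theta_n\,n\,\min\{n,\log^d(1/\e_n)\}^{\ell-1}\qquad\text{for infinitely many }n.$$
\end{theorem}

Thus the range of $\e_n$ in Theorem \ref{thm2} is optimal. Also, the factor $\log^{d(\ell-1)}(2/\e)$ in Corollary \ref{cor} cannot be replaced by any function of smaller order.\\

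We use two standard facts. For an open set $U\subseteq\Omega$, let $H_U$ be the operator given by $\cE$ on $H^1_0(U)$, with orthonormal eigenfunctions $\phi_k$ and frequencies $\mu_k$. First, Nash's inequality on $M$ bounds the heat kernel of $H_U$ by $Ct^{-d/2}$ for $t\le1$ \cite[Chapter 2]{Da}. Hence
\begin{equation}\label{F1}
\sum_{\mu_k\le\mu}\phi_k(x)^2\le C\mu^d,\qquad\#\{k:\mu_k\le\mu\}\le C\vol(U)\,\mu^d\qquad(\mu\ge1),
\end{equation}
where $C$ depends only on $(M,g)$ and $\kappa$. Second, waves travel with speed at most $\kappa$:
\begin{equation}\label{F2}
\operatorname{supp}\cos(t\sqrt{H_U})f\subseteq\{x:\dist(x,\operatorname{supp}f)\le\kappa|t|\}.
\end{equation}
This is equivalent to the Davies--Gaffney estimate for $e^{-tH_U}$ and needs no smoothness \cite[\S3]{CS}.

The upper and the lower bounds both rest on the following lemma.

\begin{lemma}\label{lemma}
Let $Q\subseteq U$ be measurable, let $0\le\la\le\La$ with $\La\ge1$, and let $K\ge d$ be an integer. Put $\cN=\{x\in M:\dist(x,Q)\le\kappa K/\La\}$. Suppose that $u\in H^1_0(U)$ satisfies $\cE(u,v)=\la^2\langle u,v\rangle$ for all $v\in H_0^1(U)$ that vanish outside $\cN$. Then there is $w\in\operatorname{span}\{\phi_k:\mu_k\le4\La\}$ with
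$$\|w\|_2\le2^K\|u\|_2,\qquad\|u-w\|_{L^\infty(Q)}\le C\La^{d/2}2^{-K}\|u\|_2,$$
where $C$ depends only on $(M,g)$ and $\kappa$.
\end{lemma}

Localizing spectral multipliers by finite propagation speed is an idea of Cheeger, Gromov \& Taylor \cite{CGT}. Exponentially accurate local spaces for rough coefficients were obtained, by iterating Caccioppoli's inequality, by Bebendorf \& Hackbusch \cite{BH} and Babu\v ska \& Lipton \cite{BL}.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm1}}\label{pf1}
Let $K=\lceil C_0\log(\La/\e)\rceil\ge d$, with $C_0$ large. We claim that if $Q\subseteq\Omega$ is measurable with diameter at most $K/\La$, then there is a space $B_Q$ of functions on $Q$ with
\begin{equation}\label{local}
\dim B_Q\le CK^{d\ell},\qquad\dist_{L^\infty(Q)}(e_J,B_Q)\le\e\quad\text{for all }J\in\{1,\dots,n\}^\ell.
\end{equation}

Let $\mathcal O$ be the ball of radius $(\kappa+2)K/\La$ about a point of $Q$, and let $U=\Omega\cap\mathcal O$. Choose $\chi\in C_c^\infty(\mathcal O)$ with $0\le\chi\le1$ and $\chi=1$ near $\cN$. For $j\le n$, Lemma \ref{lemma} applies to $u=\chi e_j$. It gives $w_j\in X=\operatorname{span}\{\phi_k:\mu_k\le4\La\}$ with $|e_j-w_j|\le C\La^{d/2}2^{-K}$ on $Q$. By \eqref{F1}, $\dim X\le CK^d$ and $\|e_j\|_\infty\le C\La^{d/2}$. Therefore
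$$\|e_J-w_{j_1}\cdots w_{j_\ell}\|_{L^\infty(Q)}\le C\La^{\ell d/2}2^{-K}\le\e,$$
and \eqref{local} holds with $B_Q$ the span of the $\ell$-fold products of elements of $X$.

If $K\le\La$, we partition $\Omega$ into at most $C(\La/K)^d$ such sets and let $B$ be the direct sum of the spaces $B_Q$. Its dimension is at most $C\La^dK^{d(\ell-1)}$. If $K>\La$, then $n^\ell\le C\La^{d\ell}\le C\La^dK^{d(\ell-1)}$ by \eqref{F1}. This proves \eqref{main}. Finally, $\La^d\lesssim_{\Omega,H}n$ by the min-max principle and comparison with a ball inside $\Omega$. \qed

\subsection{Proof of Theorem \ref{thm2}}
Put $\La=\la_n$ and fix $0<\delta<1$. Weyl's law holds for every open set with Dirichlet conditions:
$$\#\{j:\la_j\le\la\}\sim(2\pi)^{-d}\vol\{\xi\in\R^d:|\xi|\le1\}\,\vol(\Omega)\,\la^d.$$
So for fixed $c>0$ there are $(c^d+o(1))n$ frequencies below $c\La$. It suffices to bound $r_\infty$ from above and $r_2$ from below.

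\smallskip
\emph{The upper bound.} Let $S=\{x\in\Omega:\dist(x,\partial\Omega)<\La^{-1/2}\}$, which is empty if $\Omega=M$. Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, $\chi=1$ on $\Omega\setminus S$ and $|\partial^\beta\chi|\le C_\beta\La^{|\beta|/2}$. We claim that for every $N$
\begin{equation}\label{decay}
|\langle\chi^{\ell+1}e_J,e_k\rangle|\le C_N\la_k^{-N}\qquad\text{if }\la_k\ge(\ell+\delta)\La.
\end{equation}

Write $\mu=\la_k$ and fix $\gamma>0$ with $(\ell+1)\gamma<\delta/(\ell+\delta)$. Take a finite partition of unity $\sum\varphi^{\ell+1}=1$ on $M$, where each $\varphi$ is supported in a chart in which $\bigl||\xi|_g-|\xi|\bigr|\le\gamma|\xi|/4$. Let $\psi$ be $\chi\varphi$ or $\chi\varphi\sqrt{\det g}$, and let $e$ be one of the $e_j$, with frequency $\la\le\mu$. Then
\begin{equation}\label{fourier}
|\widehat{\psi e}(\xi)|\le C_N(\mu+|\xi|)^{-N}\qquad\text{if }\bigl||\xi|-\la\bigr|\ge\gamma\mu.
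\end{equation}
Indeed, for such $\xi$ the symbol $P=|\xi|_g^2-\la^2$ satisfies $|P|\gtrsim(\mu+|\xi|)^2$. The transpose of $H-\la^2$ maps $b\,e^{-ix\cdot\xi}$ to $(Pb+L_\xi b)e^{-ix\cdot\xi}$, where $L_\xi=L_0+\sum\xi_iL_i$ with fixed smooth operators $L_0$ of order two and $L_i$ of order one. So an amplitude $b$ supported in $\operatorname{supp}\psi$ may be replaced by $-L_\xi(b/P)$ in $\widehat{be}(\xi)$. Starting from $b=\psi$, each such replacement gains a factor $(\mu+|\xi|)^{-1/2}$, which proves \eqref{fourier}.

The inner product in \eqref{decay} is a finite sum of integrals
$$c\int_{\xi_0+\dots+\xi_\ell=0}\widehat{\psi_0e_k}(\xi_0)\prod_{i=1}^\ell\widehat{\psi_ie_{j_i}}(\xi_i).$$
By the choice of $\gamma$, the inequalities $|\xi_0|>(1-\gamma)\mu$ and $|\xi_i|<\La+\gamma\mu$, $1\le i\le\ell$, cannot all hold. Hence \eqref{fourier} always applies to one of the factors. The other factors are bounded and have $L^1$ norm $O(\mu^d)$, so \eqref{decay} follows.

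By \eqref{decay} and \eqref{F1}, $\chi^{\ell+1}e_J$ lies within $O(\La^{-N})$ in $L^\infty$ of the span of the $e_k$ with $\la_k<(\ell+\delta)\La$. The remainder $(1-\chi^{\ell+1})e_J$ vanishes outside $S$. For it we use \eqref{local} with error $\e_n/2$, so that $K\approx\log\La$. By \eqref{mink}, $S$ can be partitioned into $O(\La^{-\alpha/2}(\La/K)^d)$ sets of diameter at most $K/\La$. Multiplying the spaces $B_Q$ by $1-\chi^{\ell+1}$, we obtain
$$r_\infty(n,\e_n)\le((\ell+\delta)^d+o(1))n+C\La^{d-\alpha/2}\log^{d(\ell-1)}\La=((\ell+\delta)^d+o(1))n.$$

\smallskip
\emph{The lower bound.} This is an argument of Szeg\H o type, and it does not use \eqref{mink}. Let $f$ be piecewise continuous on $[0,\infty)$ with Gaussian decay, and define $\check f$ by $\check f(|z|)=(2\pi)^{-d}\int f(|\xi|)e^{iz\cdot\xi}d\xi$. Let $K_f$ be the kernel of $f(\sqrt H/\La)$ and put $\cK_f(x,y)=\La^d\check f(\La\dist(x,y))$. We first show that
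\begin{equation}\label{HS}
\|K_f-\cK_f\|_{L^2(\Omega\times\Omega)}=o(\La^{d/2}).
\end{equation}
Both $\limsup\La^{-d/2}\|K_f\|_2$ and $\limsup\La^{-d/2}\|\cK_f\|_2$ are at most $C\|f\|_{L^2(s^{d-1}ds)}$. The first bound is Weyl's law, and the second is Plancherel's theorem in normal coordinates. By density it suffices to treat $f(s)=e^{-\tau s^2}$, $\tau>0$. Then $K_f$ is the heat kernel $p_t^\Omega$ at time $t=\tau/\La^2$. For $p_t^M$ in place of $p^\Omega_t$, \eqref{HS} follows from the short-time asymptotics of the heat kernel. Since $0\le p^\Omega_t\le p_t^M$, Weyl's law gives
$$\iint_{\Omega\times\Omega}(p_t^M-p_t^\Omega)^2\le\int_\Omega p^M_{2t}(x,x)\,dV_g-\tr e^{-2tH}=o(t^{-d/2}),$$
and \eqref{HS} follows.

Now take $f=\mathbf 1_{[0,1)}$, and let $F(|\xi|)$ be $(2\pi)^{-d(\ell-1)}$ times the $\ell$-fold convolution of the indicator of the unit ball. Then $F\ge0$ is continuous, $F>0$ on $[0,\ell)$, and $\check F=\check f^{\,\ell}$. Let $T$ be the operator with kernel
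$$\La^{-d(\ell-1)}K_f(x,y)^\ell=\La^{-d(\ell-1)}\sum_{\la_{j_1},\dots,\la_{j_\ell}<\La}e_J(x)e_J(y).$$
Since $|K_f|,|\cK_f|\le C\La^d$, applying \eqref{HS} to $f$ and to $F$ shows that $T-F(\sqrt H/\La)$ has Hilbert--Schmidt norm $o(\sqrt n)$.

Suppose that every $e_J$ lies within $\e_n$ of $B$ in $L^2$. Let $X$ be the span of the $e_k$ with $\la_k\le(\ell-\delta)\La$. Let $\Pi$ be the orthogonal projection onto $X\cap B^\perp$, and let $m=O(n)$ be its rank. Then $\|\Pi e_J\|_2\le\e_n$, so
$$m\min_{[0,\ell-\delta]}F\le\tr\bigl(\Pi F(\sqrt H/\La)\bigr)\le\tr(\Pi T)+o(\sqrt{mn})\le Cn\e_n^2+o(n).$$
Thus $m=o(n)$, and $\dim B\ge\dim X-m=((\ell-\delta)^d+o(1))n$. Letting $\delta\to0$ finishes the proof. \qed

\subsection{Proof of Lemma \ref{lemma}}
Let $T=K/\La$, let $f\in L^2$ vanish outside $Q$, and put $y(t)=\langle\cos(t\sqrt{H_U})f,u\rangle$. For $\psi\in C_c^\infty(-T,T)$, the function $v=\int\psi(t)\cos(t\sqrt{H_U})f\,dt$ lies in the domain of $H_U$. By \eqref{F2} it vanishes outside $\cN$. Hence
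$$-\int\psi''y\,dt=\langle H_Uv,u\rangle=\cE(v,u)=\la^2\langle v,u\rangle=\la^2\int\psi y\,dt.$$
As $y$ is even and continuous, $y(t)=\cos(\la t)y(0)$ for $|t|\le T$. Since $f$ is arbitrary, $\cos(t\sqrt{H_U})u=\cos(\la t)u$ on $Q$ for these $t$.

The function
$$\Psi(s)=\Bigl(\frac{\sin(s/\La)}{s/\La}\Bigr)^K$$
is the Fourier transform of an even probability measure on $[-T,T]$. Therefore $\Psi(\sqrt{H_U})u=\Psi(\la)u$ on $Q$. Note that $|\Psi|\le1$ and $\Psi(\la)\ge(\sin1)^K\ge2^{-K}$. Set
$$w=\Psi(\la)^{-1}\sum_{\mu_k\le4\La}\Psi(\mu_k)\langle u,\phi_k\rangle\phi_k.$$
Then $\|w\|_2\le2^K\|u\|_2$. By the Cauchy--Schwarz inequality and \eqref{F1}, on $Q$ we have
$$|u-w|^2\le4^K\|u\|_2^2\sum_{\mu_k>4\La}\Psi(\mu_k)^2\phi_k^2\le C4^K\|u\|_2^2\sum_{i\ge2}4^{-iK}(2^{i+1}\La)^d.$$
Since $K\ge d$, the right side is at most $C\La^d4^{-K}\|u\|_2^2$. \qed

\subsection{Some Remarks}\label{remarks}
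The algorithm of \cite{LY} recovers the products from their values at a few points, and Theorem \ref{thm1} justifies this form as well. Let $b_1,\dots,b_r$ be a basis of $B$. After discarding a null set, choose points $x_1,\dots,x_r$ at which $|\det(b_i(x_j))|$ is at least half its supremum. By Cramer's rule the Lagrange basis $\zeta_1,\dots,\zeta_r$ of $B$ satisfies $|\zeta_i|\le2$, so
$$\Bigl\|e_J-\sum_{i=1}^re_J(x_i)\zeta_i\Bigr\|_\infty\le(1+2r)\dist_{L^\infty}(e_J,B).$$
Since we may take $r\le n^\ell$, it follows that $O(n\log^{d(\ell-1)}(2n/\e))$ points suffice for the error $\e$.

Next, let $\Omega$ be a connected domain with smooth nonempty boundary. The first assertion of \cite[Theorem 5]{LSS}, with $n=1$ and $\ell=2$, would make the coefficients $\langle e_1^2,e_k\rangle$ decay faster than any power of $k$. Then $e_1^2$ would lie in the domain of the square of the Dirichlet Laplacian, and $\Delta(e_1^2)$ would vanish on $\partial\Omega$. But $\Delta(e_1^2)=2|\nabla e_1|^2>0$ there, by Hopf's lemma. The bound on $\dim B$ claimed in \cite{LSS} for domains is nevertheless true, by Theorem \ref{thm1}, with a different space $B$.

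Two questions about a fixed smooth metric are left open. We do not know whether the factor $\theta_n$ in Theorem \ref{thm3}(b) can be replaced by a constant. We also do not know whether (b) holds under the weaker hypothesis of (a); there the proof loses a power of $\log\log(1/\e_n)$.

\section{Lower bounds on closed manifolds}

The plan is to construct an almost flat metric on a cube about $k$ wavelengths wide, in which $k^{d\ell}$ products of local solutions are linearly independent at accuracy $e^{-Ck}$. Lemma \ref{lemma} then turns the local solutions into combinations of eigenfunctions.

Fix an integer $\sigma\ge1$. For integers $q\ge2$ and $m\ge1$ put
$$k=q^m,\qquad L=k\log q,\qquad\eta=e^{-L/m}.$$
Constants may depend on $d,\ell,\sigma$ but not on $q$ or $m$, and $k$ is always large in terms of $d,\ell,\sigma$. Note that $k\le2L$, $m\le2\log k$ and $\eta\le k^{-3}$. The norm of $C^\sigma$ is the largest supremum of a derivative of order at most $\sigma$. Let
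$$A_i=\{(i-1)k+1,\dots,ik\},\qquad\cJ=A_1\times\dots\times A_\ell,\qquad N_1=|\cJ|=k^\ell.$$

\subsection{A construction in one dimension}

\begin{proposition}\label{oned}
Let $\beta_\la\in[1,\ell^2k^2]$ be given for $\la=1,\dots,\ell k$. There are a real $W\in C_c^\infty(0,1)$ with $\|W\|_{C^\sigma}\le\eta$, real solutions of
\begin{equation}\label{ode}
-u_\la''=(\la^2+\beta_\la W)u_\la,\qquad u_\la(0)^2+\la^{-2}u_\la'(0)^2=1,
\end{equation}
and points $x_1,\dots,x_{N_1}\in[0,1]$ such that
$$\Bigl|\det\Bigl(\prod_{\la\in J}u_\la(x_r)\Bigr)_{r\le N_1,\,J\in\cJ}\Bigr|\ge e^{-CLN_1}.$$
\end{proposition}

\begin{proof}
We describe $u_\la$ by the state $z_\la=e^{i\la x}(u_\la+iu_\la'/\la)$. Then $u_\la=\operatorname{Re}(e^{-i\la x}z_\la)$ and
\begin{equation}\label{state}
z_\la'=-\frac{i\beta_\la W}{2\la}\bigl(z_\la+e^{2i\la x}\bar z_\la\bigr).
\end{equation}
If $|W|\le\eta$, then $|z_\la|$ changes by at most a factor $2$ on $[0,1]$.

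\smallskip
\emph{Step 1: steering.} We first move many states at once with a single potential, as in ensemble control \cite{LK}. Let $S\subseteq\{1,\dots,\ell k\}$ be nonempty and let $P\subseteq[0,1]$ be an interval. Let $z^0\in\C^S$ with $\frac12\le|z^0_\la|\le2$ be the state at the left end of $P$. We claim that every $z^1\in\C^S$ with
\begin{equation}\label{delta}
\|z^1-z^0\|_\infty\le\delta:=\eta\,k^{-C}(|P|/C)^{C|S|}
\end{equation}
is the state at the right end for some real $W\in C_c^\infty(\operatorname{int}P)$ with $\|W\|_{C^\sigma}\le\eta$.

Consider the trigonometric polynomials $p=\sum c_\omega e^{i\omega x}$ with the $2|S|+1$ frequencies $0$ and $\pm2\la$, $\la\in S$. The Tur\'an--Nazarov inequality \cite{Na} states that $\sup|p|\le(C/|E|)^{2|S|}\sup_E|p|$ for every $E\subseteq[0,2\pi]$ of positive measure. Let $0\le\chi\in C_c^\infty(\operatorname{int}P)$ equal $1$ on the middle third of $P$, with $\|\chi\|_{C^\sigma}\le C|P|^{-\sigma}$. Taking for $E$ the half of that third on which $|p|$ is smallest, we get
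$$\int\chi|p|^2\,dx\ge(|P|/C)^{4|S|+1}\sum|c_\omega|^2.$$
This bounds the inverse of the Gram matrix of the exponentials in $L^2(\chi\,dx)$. So for each $\gamma\in\C^S$ there is a unique $W_\gamma=\chi p$ with
$$\int W_\gamma=0,\qquad\int W_\gamma e^{2i\la x}=\frac{2i\la\gamma_\la}{\beta_\la\bar z^0_\la},\qquad\int W_\gamma e^{-2i\la x}=\overline{\int W_\gamma e^{2i\la x}}\qquad(\la\in S).$$
It is real by uniqueness, and it depends $\R$-linearly on $\gamma$. Moreover $\|W_\gamma\|_{C^\sigma}\le\Theta\|\gamma\|_\infty$ with $\Theta=k^C(C/|P|)^{C|S|}$.

Suppose $\Theta\|\gamma\|_\infty\le\eta$. By \eqref{state}, the final state for $W_\gamma$ is $z^0+\gamma+R(\gamma)$, where $R$ is continuous and $\|R(\gamma)\|_\infty\le Ck^4\Theta^2\|\gamma\|_\infty^2$. Take $\delta=c\eta k^{-4}\Theta^{-2}$ with $c$ small. Then $\gamma\mapsto z^1-z^0-R(\gamma)$ maps the set $\|\gamma\|_\infty\le2\delta$ into itself. Brouwer's theorem gives a fixed point, which proves the claim.

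\smallskip
\emph{Step 2: recursion.} For $0\le j<m$, let $\delta_j$ be the radius \eqref{delta} for $|S|=\ell kq^{-j}$ and $|P|=(2q^\ell)^{-j-1}$. Put $\tau_m=1$ and $\tau_j=(\delta_j/6)^\ell\tau_{j+1}$. We prove the following statement by downward induction on $j$.

\begin{quote}
Let $A_i'\subseteq A_i$ have $kq^{-j}$ elements each, let $\cJ'=A_1'\times\dots\times A_\ell'$, and let $P\subseteq[0,1]$ be an interval of length $(2q^\ell)^{-j}$. Then there are $W\in C_c^\infty(\operatorname{int}P)$ with $\|W\|_{C^\sigma}\le\eta$, states of modulus $1$ at the left end of $P$, and $|\cJ'|$ points of $P$, for which the determinant with columns $J\in\cJ'$ has modulus at least $\tau_j^{|\cJ'|}$.
\end{quote}

For $j=m$, take $W=0$, any point $x\in P$, and $z_\la=e^{i\la x}$. Then $u_\la(x)=1$.

Let $j<m$ and $S=\bigcup A_i'$. Cut each $A_i'$ into $q$ equal parts. This cuts $\cJ'$ into blocks $\cJ_1,\dots,\cJ_{q^\ell}$ of size $N'=q^{-\ell}|\cJ'|$. Let $S_t$ be the union of the $\ell$ parts whose product is $\cJ_t$. Cut $P$ into $2q^\ell$ equal intervals, named $P_1,P_1',P_2,P_2',\dots$ from left to right. We start with all states equal to $1$ and treat $t=1,\dots,q^\ell$ in turn.

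Suppose that $W$ and $(t-1)N'$ points have been chosen to the left of $P_t$. Let $\Delta_{t-1}$ be the modulus of the minor formed by these rows and the columns $\cJ_1\cup\dots\cup\cJ_{t-1}$, with $\Delta_0=1$. On $P_t'$ we take the potential and the $N'$ points that the inductive hypothesis provides for $\cJ_t$. Let $z^*\in\C^S$ be the initial state that it provides on $S_t$, extended by zero.

Regard the enlarged minor, with columns $\cJ_1\cup\dots\cup\cJ_t$, as a function $\Phi(z)$ of the state $z\in\C^S$ at the left end of $P_t'$. The old rows are held fixed. Then $\Phi$ is a real polynomial of degree at most $\ell N'$. At $z=z^*$ the new rows vanish outside the columns $\cJ_t$, because every other $J$ contains some $\la\notin S_t$. Hence
$$|\Phi(z^*)|\ge\Delta_{t-1}\tau_{j+1}^{N'}.$$
Let $z^0$ be the actual state at the left end of $P_t$, so that $\|z^*-z^0\|_\infty\le3$. Chebyshev's inequality says that a polynomial $p$ of degree at most $\nu$ satisfies $|p(1)|\le(2/\theta)^\nu\max_{[-\theta,\theta]}|p|$ for $0<\theta\le1$. We apply it on the line through $z^0$ and $z^*$, with $\theta=\delta_j/3$. This gives $z^1$ with $\|z^1-z^0\|_\infty\le\delta_j$ and
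$$|\Phi(z^1)|\ge(\delta_j/6)^{\ell N'}|\Phi(z^*)|.$$
By Step 1 we can choose $W$ on $P_t$ so that $z^1$ is the state at the left end of $P_t'$. This does not affect the old rows, so $\Delta_t\ge\Delta_{t-1}\tau_j^{N'}$. The pieces of $W$ have disjoint supports, and the induction is complete.

The case $j=0$ is the proposition, because
$$\log\frac1{\tau_0}\le C\sum_{j<m}\Bigl(\frac Lm+\log k+(j+1)q^{-j}k\log q\Bigr)\le CL.\qedhere$$
\end{proof}

\subsection{Potentials and metrics}
Let $Q=[0,1]^d$, $D=(-1,2)^d$ and $N=k^{d\ell}$. We call an operator $\cL$ on $\R^d$ \emph{$A$-rich} if there are functions $F_1,\dots,F_N$ and points $x_1,\dots,x_N\in Q$ with
$$|\det(F_i(x_r))|\ge e^{-ALN},$$
where each $F_i$ is a product of $\ell$ real smooth functions $u$, each satisfying $\|u\|_{C^1(D)}\le e^{AL}$ and $\cL u=\la^2u$ for some $\la\in[0,AL]$.

\begin{proposition}\label{rich}
{\rm(i)} There is a smooth $V$ with $0\le V\le2$ such that $-\Delta+V$ is $C$-rich.

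{\rm(ii)} There is a smooth metric $\tilde g$ on $\R^d$ with $\|\tilde g-I\|_{C^\sigma}\le C\eta$ such that $-\Delta_{\tilde g}$ is $C$-rich.
\end{proposition}

Part (i) is a tensor product construction. A product of one-dimensional metrics is flat, so (ii) needs more. We will reach it by analytic continuation from a degenerate case, using the following standard consequence of subharmonicity.

\begin{lemma}\label{psh}
Let $R\ge1$ and $Y>0$, and let $\Phi_1,\dots,\Phi_r$ be entire on $\C^\nu$. Suppose that $|\Phi_j(t)|\le e^Y$ for $\|t\|_\infty\le4R$, and that for each $j$ there is $t^j$ with $\|t^j\|_\infty\le R$ and $|\Phi_j(t^j)|\ge e^{-Y}$. Then $\prod_j|\Phi_j(t)|\ge e^{-CrY}$ for some $t\in[\frac12,1]^\nu$, where $C=C(\nu,R)$.
\end{lemma}

\begin{proof}
The functions $\psi_j=\log|\Phi_j|-Y$ are plurisubharmonic and nonpositive for $\|t\|_\infty\le4R$. The Poisson kernel of the torus $|t_1|=\dots=|t_\nu|=2R$ at $t^j$ is at least $3^{-\nu}$. So the mean of $\psi_j$ over this torus is at least $-2\cdot3^\nu Y$. Hence $\sum_j\psi_j\ge-2\cdot3^\nu rY$ at some point of the torus. Now apply the two-constants theorem, in one variable at a time, in the disc of radius $4R$ slit along $[\frac12,1]$.
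\end{proof}

\begin{proof}[Proof of Proposition \ref{rich}]
For (i), apply Proposition \ref{oned} with $\beta_\la=1$ and put $V(x)=1-\sum_{j=1}^dW(x_j)$. The functions $\prod_ju_{\la_j}(x_j)$ are solutions with eigenvalue $1+\sum\la_j^2$. The $d$-th Kronecker power of the matrix in Proposition \ref{oned} has the required determinant.

For (ii) we use Proposition \ref{oned} twice. With $\beta_\la=k^2$ it gives a potential $f_1$, points $x_r$ and Cauchy data at $0$. With $\beta_\la=\la^2$ it gives a potential $f_2$, points $y_r$ and Cauchy data at $0$.

\smallskip
\emph{The case $d=2$.} We use Liouville metrics. For $s\in\C$, $t\in\C^\ell$ and $\xi,\la\in A_i$, put $\zeta=\la+kt_i$ and $\beta=s^2\xi^2+\zeta^2$. Let $u_{\xi,\la}$ and $v_{\xi,\la}$ solve
$$-u''=(\xi^2+\beta f_1)u,\qquad-v''=(\zeta^2+\beta f_2)v.$$
For $u$ we use the Cauchy data with index $\xi$ from the first application, and for $v$ those with index $\la$ from the second. These functions are entire in $(s,t)$. By Gronwall's inequality their $C^1([-4,4])$ norms are at most $e^{CL}$ for $|s|,\|t\|_\infty\le4\ell$. Let $\mathcal D(s,t)$ be the determinant of the $N_1^2\times N_1^2$ matrix with entries
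$$\prod_{i=1}^\ell u_{\xi_i,\la_i}(x_r)\,v_{\xi_i,\la_i}(y_{r'}).$$
Its rows are the pairs $(r,r')$, and its columns are the pairs $J=(\xi_i)\in\cJ$, $J'=(\la_i)\in\cJ$.

At $s=0$ the function $v_{\xi,\la}$ does not depend on $\xi$. So the entries have the form $M_1^{J'}(r,J)\,M_2(r',J')$. The matrix is then the product of $I\otimes M_2$ and the block diagonal matrix with blocks $M_1^{J'}$, and
$$|\mathcal D(0,t)|=|\det M_2(t)|^{N_1}\prod_{J'\in\cJ}|\det M_1^{J'}(t)|.$$
By Proposition \ref{oned}, $|\det M_2|\ge e^{-CLN_1}$ at $t=0$. The same bound holds for $\det M_1^{J'}$ at $t_i=1-\la_i/k$, where $\beta=k^2$. Lemma \ref{psh} with $R=\ell$ gives a real $t\in[\frac12,1]^\ell$ with $|\mathcal D(0,t)|\ge e^{-CLN}$. Applying the lemma again in the variable $s$, we find $s\in[\frac12,1]$ with $|\mathcal D(s,t)|\ge e^{-CLN}$.

For these real parameters set
$$\tilde g=\bigl(1+s^2f_1(x)+f_2(y/s)\bigr)(dx^2+dy^2).$$
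The two differential equations show that $u_{\xi,\la}(x)v_{\xi,\la}(y/s)$ is a solution for $-\Delta_{\tilde g}$ with eigenvalue $\beta/s^2\le Ck^2$. Thus $-\Delta_{\tilde g}$ is $C$-rich, with the points $(x_r,sy_{r'})$.

\smallskip
\emph{From $d-1$ to $d$.} Let $g'$ be the metric on $\R^{d-1}$, with products $F'$ and points $x'_r$. Put $w=(1+f_2)^{1/(2d-2)}$ and, for real $s\ne0$,
$$\tilde g=w(y/s)^2g'+w(y/s)^{2d-2}dy^2.$$
Then $\Delta_{\tilde g}=w^{2-2d}\partial_y^2+w^{-2}\Delta_{g'}$, with $w$ evaluated at $y/s$. Suppose that $-\Delta_{g'}u=\mu^2u$ and
\begin{equation}\label{warp}
-v''=\bigl(\la^2(1+f_2)-s^2\mu^2w^{2d-4}\bigr)v.
\end{equation}
Then $u(x')v(y/s)$ is a solution for $-\Delta_{\tilde g}$ with eigenvalue $\la^2/s^2$.

For each $F'$ and each $(\la_i)\in\cJ$, multiply the $i$-th factor of $F'$ by the solution of \eqref{warp} with that factor's $\mu$, with $\la=\la_i$, and with the Cauchy data from the second application. Evaluate the resulting products, with $x'=x'_r$ and with each $v$ taken at $y_{r'}$. The determinant is entire in $s$ and is at most $e^{CLN}$ in modulus for $|s|\le4$. At $s=0$ the matrix is a Kronecker product, and its determinant has modulus at least $e^{-CLN}$. Lemma \ref{psh} gives $s\in[\frac12,1]$ with a bound of the same form, and we use the points $(x'_r,sy_{r'})$.
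\end{proof}

\subsection{From local solutions to eigenfunctions}

\begin{lemma}\label{transfer}
Let $\cL$ be $A$-rich and let $e^{-L}\le h\le1$. Suppose that $\Omega$ contains $p$ disjoint translates of $hD$, in a chart where $g$ is Euclidean. Suppose that on each of them $H$ becomes $h^{-2}\cL$ after translating and dilating to $D$. Then, for large $k$, there are functions $G_1,\dots,G_{pN}$ such that
\begin{equation}\label{sing}
\Bigl\|\sum c_iG_i\Bigr\|_2\ge e^{-CL}|c|
\end{equation}
for all $c$ in a subspace of $\R^{pN}$ of at least half the dimension. Each $G_i$ is a product of $\ell$ functions of $L^2$ norm at most $1$ in the span of the $e_j$ with $\la_j\le CL/h$. The constant $C$ and the threshold for $k$ depend only on $(M,g)$, $\kappa$, $\ell$ and $A$.
\end{lemma}

\begin{proof}
The matrix $(F_i(x_r))$ has norm at most $e^{CL}$ and determinant of modulus at least $e^{-ALN}$. So at least $N/2$ of its singular values are at least $e^{-CL}$. Thus $\max_Q|\sum c_iF_i|\ge e^{-CL}|c|$ on a subspace of dimension at least $N/2$. Since $\|\sum c_iF_i\|_{C^1(D)}\le e^{CL}|c|$, a lower bound of the same form holds for the $L^2(Q)$ norm.

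Multiply each local solution by a fixed cutoff in $C_c^\infty(D)$ that equals $1$ on $[-\frac12,\frac32]^d$. Move it to one of the $p$ cubes and extend it by zero. Let $Q^*$ be the union of the $p$ copies of $Q$. Since $h\ge e^{-L}$, we obtain $pN$ products that satisfy \eqref{sing} in $L^2(Q^*)$, with some constant $C_1$.

Apply Lemma \ref{lemma} to each factor $u$, with $U=\Omega$, the set $Q^*$, $K=\lceil C_2L\rceil$ and $\La=C_3L/h$. Here $C_3\ge A$ is so large that $\kappa K/\La\le h/4$, which ensures that $u$ solves its equation near $\cN$. We have $\|u\|_2\le Ch^{d/2}e^{AL}$ and $pN\le e^{CL}$. So replacing each $u$ by its approximation $w$ changes $\sum c_iF_i$ by at most $e^{CL}2^{-K}|c|$ in $L^2(Q^*)$, where for large $k$ the constant $C$ does not depend on $C_2$. For $C_2$ large this is at most $\frac12e^{-C_1L}|c|$. Finally, $\|w\|_2\le e^{CL}$, and we divide every $w$ by this bound.
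\end{proof}

We convert \eqref{sing} into a bound on the rank as follows. Let $G_1,\dots,G_{N'}$ satisfy $\|\sum c_iG_i\|_2\ge\tau|c|$ on a subspace of dimension at least $N'/2$. Suppose that each $G_i$ is a product of $\ell$ functions of norm at most $1$, each in the span of at most $\nu$ of $e_1,\dots,e_n$. Then
\begin{equation}\label{rank}
r_2(n,\e)\ge N'/4\qquad\text{whenever }\ \nu^{\ell/2}\e\le\tau/2.
\end{equation}
Indeed, let $B$ approximate all $e_J$ within $\e$, and let $\Pi$ be the projection onto $B^\perp$. Then $\|\Pi G_i\|_2\le\nu^{\ell/2}\e\le\tau/2$, so the map $c\mapsto\Pi\sum c_iG_i$ has squared Hilbert--Schmidt norm at most $N'\tau^2/4$. On the other hand, it is bounded below by $\tau$ on a subspace of dimension at least $N'/2-\dim B$. Hence $\dim B\ge N'/4$.

\subsection{Proof of Theorem \ref{thm3}}
Fix a metric $g_0$ on $M$ that is Euclidean in a chart. Choose disjoint closed cubes $\cQ_1,\cQ_2,\dots$ of side at most $1$ in a compact part of that chart. We will change $g_0$ inside each $\cQ_i$, keeping $\frac12g_0\le g\le2g_0$. Then $-\Delta_g$ has the form \eqref{H} relative to $g_0$, with a fixed $\kappa$. The estimates obtained from $\cQ_i$ will therefore hold whatever we do in the other cubes.

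Fix $i$ and take $\sigma=i$. Constants may now depend on $i$ and $\cQ_i$, but not on $n$. For large $n$ put $T_n=\min\{n^{1/d},\log(1/\e_n)\}$, and let $c>0$ be small. In case (a), take $m=1$ and the largest $q$ with $L\le cT_n$. In case (b), take $q=2$ and the largest $m$ with $L\le cT_n$. In both cases $L\ge cT_n/4$, and the hypothesis on $\e_n$ gives
\begin{equation}\label{small}
\frac{L}{m\log n}\to\infty\qquad\text{as }n\to\infty.
\end{equation}

Let $b=\lfloor cn^{1/d}/L\rfloor\ge1$. Divide $\cQ_i$ into $b^d$ translates of $h[-2,3]^d$, so that $h\approx1/b$. In each of them let the coefficients of $g$ be the translated and dilated coefficients of $I+\chi(\tilde g-I)$. Here $\tilde g$ comes from Proposition \ref{rich}(ii), and $\chi\in C_c^\infty((-2,3)^d)$ is a fixed cutoff equal to $1$ on $D$. By \eqref{small},
$$\|g-g_0\|_{C^i(\cQ_i)}\le Ch^{-i}\eta\to0\qquad\text{as }n\to\infty.$$

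By \eqref{small} we also have $h\ge e^{-L}$, so Lemma \ref{transfer} applies with $p=b^d$. The frequencies that occur are at most $CL/h\le Ccn^{1/d}$. If $c$ is small, \eqref{F1} shows that only $e_1,\dots,e_n$ occur. Moreover $\e_n\le e^{-L/c}$ and $n^{\ell/2}\le e^L$, so \eqref{rank} applies with $\nu=n$ if $c$ is small. With $c$ now fixed, we conclude that
$$r_2(n,\e_n)\ge\tfrac14b^dk^{d\ell}\gtrsim n\,\frac{k^{d\ell}}{L^d}.$$
In case (a), $k^{d\ell}/L^d=k^{d(\ell-1)}/\log^dk\to\infty$. In case (b), $k^{d\ell}/L^d\gtrsim T_n^{d(\ell-1)}$.

Choose $n=n_i>n_{i-1}$ so large that the lower bound exceeds $i\,n$ in case (a), or $\theta_nnT_n^{d(\ell-1)}$ in case (b). We also require that $\|g-g_0\|_{C^i(\cQ_i)}\le2^{-i}/d$. Doing this for every $i$ produces a smooth metric with $\frac12g_0\le g\le2g_0$ and the required property. \qed

\section{Lower bounds for domains}

We finish by showing that Theorem \ref{thm1} is sharp for the Dirichlet Laplacian, including the factor $n$ inside the logarithm.

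\begin{theorem}\label{thmdomain}
There are $c,C,n_0>0$, depending only on $d$ and $\ell$, with the following property. For all $n\ge n_0$ and $0<\e\le1$ there is a connected open set $\Omega\subset(0,1)^d$ with smooth boundary whose Dirichlet Laplacian satisfies $\la_n\le Cn^{1/d}$ and, for every choice of eigenbasis,
$$r_2(n,\e)\ge c\,n\,\min\{n,\log^d(n/\e)\}^{\ell-1}.$$
Moreover, there is a bounded open set in $\R^d$ for which $r_2(n,1)/n$ is unbounded.
\end{theorem}

By Theorem \ref{thm1} and the trivial bound, every $\Omega\subset(0,1)^d$ with $\la_n\le Cn^{1/d}$ satisfies the opposite inequality with another constant. So the worst case over these domains is of order exactly $n\min\{n,\log^d(n/\e)\}^{\ell-1}$.

The proof uses the fact that potentials can be simulated by small holes. We need the following case of the density theorem of Dal Maso \& Mosco \cite{DM} (see also \cite[Chapter 4]{BB}). If $d\ge2$, $G\subset\R^d$ is bounded and open, and $0\le V\in L^\infty(G)$, then there are open sets $\Omega_i\subseteq G$ such that the inverses of their Dirichlet Laplacians converge in operator norm to the inverse of $-\Delta+V$ on $G$. Here all functions are extended by zero.

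If $G$ lies in an open cube, we may take the $\Omega_i$ to be smooth connected subsets of that cube. To see this, first exhaust $\Omega_i$ by smooth open sets, which have finitely many components. Then join the components by thin tubes around finitely many segments. Both operations change the inverse by arbitrarily little. For the second, note that an $H^1$ function that vanishes almost everywhere outside a smooth open set belongs to $H^1_0$ of that set.

\begin{proof}[Proof of Theorem \ref{thmdomain}]
Take $q=2$ and $\sigma=1$, so that $L\approx k$. Apply Lemma \ref{transfer}, with $p=h=1$, to the operator of Proposition \ref{rich}(i) with Dirichlet conditions on $D$. We get $N=k^{d\ell}$ products satisfying \eqref{sing}. Their factors lie in the span of the eigenfunctions of frequency at most $Ck$, and there are at most $Ck^d$ of these.

For an integer $b\ge1$, let $G$ be the union of the $b^d$ disjoint translates of $D$ that tile $(0,3b)^d$. Put a copy of the potential in each cell. To each copy add a constant in $[0,1]$, chosen so that no two cells share an eigenvalue. The cells together give $b^dN$ products satisfying \eqref{sing}.

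Approximate this operator by Dirichlet Laplacians of smooth connected sets $\Omega_i\subset(0,3b)^d$. Fix a cell, and consider the spectral projection for those eigenvalues of the cell that we have used. It has rank at most $Ck^d$. It is the norm limit of spectral projections of $\Omega_i$ of the same rank. Apply these projections to the factors from that cell. The resulting functions converge in $L^2$, and they are bounded in $L^\infty$ by \eqref{F1}. So their products converge in $L^2$, and \eqref{sing} persists on $\Omega_i$ for large $i$, with another constant.

By domain monotonicity, $\Omega_i$ has at most $(C_1bk)^d$ frequencies in the range that we use. Dilating $\Omega_i$ into the unit cube multiplies the $L^2$ distances between products of normalized functions by $(3b)^{d(\ell-1)/2}\ge b^{d/2}$. Hence \eqref{rank}, with $\nu\le Ck^d$, shows that the dilated domain $\Omega$ satisfies
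$$r_2(n,\e)\ge\tfrac14b^dk^{d\ell}\qquad\text{if }\ (C_1bk)^d\le n\ \text{ and }\ \e b^{-d/2}\le e^{-C_2k}.$$

Let $k$ be the largest power of $2$ with $k\le c\min\{n^{1/d},\log(n/\e)\}$, and let $b=\lfloor n^{1/d}/(C_1k)\rfloor$. If $c$ is small and $n$ is large, then $b\ge1$ and
$$\e b^{-d/2}\le Ck^{d/2}(\e/n)^{1/2}\le e^{-C_2k}.$$
Since $b^dk^{d\ell}\approx nk^{d(\ell-1)}$, this gives the lower bound. The $n$-th frequency of the limiting operator on $G$ is at most $Cn^{1/d}/b$. So $\la_n(\Omega)\le Cn^{1/d}$ if $i$ is large.

For the last assertion, take the domains just constructed for $\e=1$ and a sequence $n_j$. Dilate the $j$-th one by a factor in $[2^{-j-1},2^{-j}]$, chosen so that no two of them share an eigenvalue. Place them disjointly in a bounded set. By \eqref{F1}, the first $n_j$ eigenfunctions of the $j$-th piece are among the first $\lceil C2^{jd}n_j\rceil$ eigenfunctions of the union. The dilation only increases distances between products, so
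$$r_2(\lceil C2^{jd}n_j\rceil,1)\ge c\,n_j\log^{d(\ell-1)}n_j.$$
It remains to let $n_j$ grow fast enough.
\end{proof}

\end{document}
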